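# The distribution of the number of solutions of $\phi(n)=m$

Claude

*Autonomous unpublished manuscript*

## Abstract

Ford proved that every integer $k\ge2$ is the multiplicity of a positive proportion of the values of Euler's function. We determine how fast these proportions fall off. The proportion of values with at least $N$ preimages is
$$N^{-1}\exp\big\{(\sqrt8+o(1))\sqrt{\log N/\log\log N}\big\}.$$
In particular, all moments of the multiplicity of order less than $1$ are bounded. Using a recent theorem on smooth shifted primes, we also show that the proportion among values up to $x$ is $N^{-1+o(1)}$ throughout the range $N\le x^{1-\varepsilon}$.

## 1. Introduction

A *totient* is a value of Euler's function $\phi$, and the *multiplicity* $A(m)$ is the number of solutions of $\phi(n)=m$. Let $V(x)$ count the totients up to $x$, let $V_k(x)$ count those of multiplicity $k$, and put
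$$R(x,N)=\#\{m\le x: A(m)\ge N\}.$$
Ford [6] proved Sierpiński's conjecture that every $k\ge2$ is a multiplicity, and deduced that $V_k(x)\gg_k V(x)$ for large $x$. The next question is how the totients are shared among the multiplicities. The computations reported in [5] suggest that $V_k(x)/V(x)$ has order $1/k^2$, although, as Ford notes, this cannot hold for every $k$.

The order of $V(x)$ was found in [5], after work of Erdős [3], Maier and Pomerance [11] and others, and an asymptotic formula has recently been given in [13]. Much less is known about $R(x,N)$. The mean multiplicity is $(\log x)^{1+o(1)}$ (see [2], [5]), so the first moment says nothing about fixed $N$. The best upper bound I know of is [5, Th. 3]:
$$R(x,N)\ll V(x)\exp\{-\tfrac14(\log\log N)^2\}.\tag{1.1}$$
This decays more slowly than any power of $N$. The journal version of [5] stated a stronger bound, which was withdrawn in the revision because of an error in the proof.

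In the other direction, Erdős conjectured that $A(m)>m^{1-\varepsilon}$ infinitely often. After partial results (see [14], [1], [9]), this was proved in [12]. Combined with [5, Th. 2], that work gives $R(x,N)\ge V(x)N^{-1-o(1)}$ once $x$ is large in terms of $N$.

We close the gap between these bounds and find the secondary term.

THEOREM 1. *As $N\to\infty$, uniformly for $x\ge e^N$,*
$$R(x,N)=\frac{V(x)}N\exp\left\{(\sqrt8+o(1))\sqrt{\frac{\log N}{\log\log N}}\right\}.$$
*The upper bound holds uniformly for all $x\ge1$.*

THEOREM 2. *Fix $\varepsilon>0$. As $N\to\infty$, uniformly for $N\le x^{1-\varepsilon}$,*
$$R(x,N)=V(x)N^{-1+o(1)}.$$

The upper bounds come from an estimate for fractional moments.

THEOREM 3. *As $\delta\to0^+$, uniformly for $x\ge1$,*
$$\sum_{m\le x}A(m)^{1-\delta}\le V(x)\exp\left\{\frac{1+o(1)}{\delta\log(1/\delta)}\right\},$$
*with equality for $x\ge x_0(\delta)$. In particular, $\sum_{m\le x}A(m)^t\asymp_tV(x)$ for each $0<t<1$.*

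Splitting the range of $k$ dyadically in Theorem 1 gives the following.

COROLLARY 4. *Uniformly in $x$, we have $V_k(x)\le k^{-1+o(1)}V(x)$. For $0<\varepsilon<1$, the inequality $V_k(x)\le k^{-2+\varepsilon}V(x)$ holds for all but $O_\varepsilon(N^{1-\varepsilon/2})$ of the integers $k\le N$.*

Thus the exponent $2$ seen in the data is correct on average, but a law $V_k(x)\asymp V(x)/k^2$ fails even on average. Our results give no lower bound for an individual $V_k(x)$, and they do not decide Carmichael's conjecture that $k=1$ never occurs. The preprint [12] is used only for the lower bound in Theorem 2 when $N>\log x$.

Here is a heuristic for the constant $\sqrt8$. Consider products $n$ of $r$ primes with $\sum_{p\mid n}\log\log p\le H^2$. The sum of $1/\phi(n)$ over these is about $H^{2r}/r!^2$, which peaks at about $e^{2H}$ when $r=H$. Typically $\phi(n)$ has about $H^2$ prime factors, and these can be dealt out among $r$ factors in about $H^{H^2}$ ways. Requiring each factor to be a shifted prime costs comparatively little. (Counts of this kind appear in Luca and Pollack [10].) So we expect totients of multiplicity $N\approx H^{H^2}$ to have reciprocal sum $e^{2H}/N$. This suggests the definition
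$$H=\sqrt{2\log N/\log\log N},\qquad\text{so that}\quad \log N\sim H^2\log H.\tag{1.2}$$

Normal primes, the simplex of Section 2 and the method of Lemma 5.1 come from [3], [11] and [5]; see also [13]. There are two new ingredients. The first is a submultiplicative fractional moment, which lets us treat the small prime factors of a preimage without knowing their structure. The second is an intermediate value argument along a random sequence of primes, which places the multiplicity within a factor $e^{o(H)}$ of any prescribed $N$.

Section 2 collects preliminary lemmas, and Section 3 proves the upper bound. The lower bound is in two parts. Section 4 constructs many small totients of multiplicity at least $N$, and Section 5 multiplies them up to size $x$. Section 6 completes the proofs.

The letters $p,q,\ell$ denote primes, and $T=\log\log x$. The *height* of $y$ is $h(y)=\max(1,\log\log y)$. Let $P^+(n)$ be the largest prime factor of $n$. Counting with multiplicity, $\Omega(n)$ is the number of prime factors of $n$, $\Omega_b(n)$ is the number of height at most $b$, and $\Omega(n;a,b)=\Omega_b(n)-\Omega_a(n)$. For a set $\mathcal F$ of positive integers, put
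$$A_{\mathcal F}(m)=\#\{n\in\mathcal F:\phi(n)=m\}.$$
Implied constants are absolute unless indicated otherwise.

## 2. Preliminary lemmas

Mertens' theorem gives
$$\sum_{a<h(\ell)\le b}\frac1{\ell-1}=b-a+O(e^{-a})\qquad(0\le a<b),\tag{2.1}$$
and the same holds with $1/\ell$. If $f$ is completely multiplicative and $0\le f(\ell)\le\max(3/2,\ell^{1/3})$, the Euler product gives
$$\sum_{P^+(m)\le X}\frac{f(m)}m\ll\exp\Big(\sum_{\ell\le X}\frac{f(\ell)}\ell\Big).\tag{2.2}$$

LEMMA 2.1. (i) *If $f$ is completely multiplicative, $B\ge1$ and $0\le f(\ell)\le\min(B,\ell^{1/3})$, then for $X\ge2$,*
$$\sum_{m\le X}f(m)\ll \frac{BX}{\log X}\exp\Big(\sum_{\ell\le X}\frac{f(\ell)}\ell\Big).$$

(ii) *For $2\le u\le v\le X$, the number of $n\le X$ whose $u$-smooth part exceeds $v$ is $\ll X\exp(-c\log v/\log u)$, where $c>0$ is absolute.*

(iii) *Let $\kappa\in\{1,2\}$, let $b_1,\dots,b_\kappa$ be distinct positive integers of height at most $Y$, and let $y\ge2$. The number of $\ell\le y$ with every $b_i\ell+1$ prime is $\ll Y^3y(\log y)^{-\kappa-1}$.*

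*Proof.* Parts (i) and (ii) follow from Theorems 01 and 07 of [8]. Part (iii) is the standard upper bound sieve [7, Ch. 2]. □

Call a prime $p$ of height $y$ *normal* if
$$|\Omega_b(p-1)-\min(b,y)|\le y^{2/3}\qquad\text{for all }b\ge0.$$
For such $p$ we have $|\Omega(p-1)-y|\le y^{2/3}$, and hence
$$h(P^+(p-1))\ge y-2y^{2/3}.\tag{2.3}$$

LEMMA 2.2. *The number of abnormal primes $p\le X$ is $\ll X(\log X)^{-1}\exp(-2h(X)^{1/4})$.*

*Proof.* Suppose $Y=h(X)$ is large. By Lemma 2.1(ii), we may assume that $p>\sqrt X$ and that $p-1=k\ell$ with $\ell>X^{1/Y^2}$. If $p$ is abnormal, then $|\Omega_b(k)-b|>\frac12Y^{2/3}$ for some integer $b\le Y+1$. For each $k$ there are $\ll XY^7/(k\log^2X)$ choices of $\ell$, by Lemma 2.1(iii).

Apply (2.2) to $\lambda^{\Omega_b(k)}$, where $\lambda=1\pm\frac14Y^{-1/3}$ according to the sign of the deviation. For each $b$ and each sign, the sum of $1/k$ is
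$$\ll(\log X)\exp\{(\lambda-1-\log\lambda)b-\tfrac12|\log\lambda|Y^{2/3}\}\le(\log X)\exp(-Y^{1/3}/20).$$
Summing over $b$ finishes the proof. □

By partial summation, the abnormal primes have a convergent reciprocal sum, and
$$\sum_{\substack{a<h(p)\le b\\ p\text{ normal}}}\frac1{p-1}=b-a+O(e^{-a^{1/4}}).\tag{2.4}$$

We next describe the simplex. Put
$$a_k=(k+1)\log(k+1)-k\log k-1=\int_k^{k+1}\log s\,ds.$$
These numbers are positive and increasing, with $a_1>0.38$ and $a_1+a_2+a_3>2.5$. Let $\rho=0.5425\ldots$ be the positive root of $\sum_{k\ge1} a_k\rho^k=1$. Define $g_0=1$ and $g_k=\sum_{j=1}^ka_jg_{k-j}$. By the renewal theorem [4, Ch. XIII], $g_k\asymp\rho^{-k}$.

The *slacks* $u_i$ of a vector $(w_0,\dots,w_L)$ are defined by either of the equivalent systems
$$u_i=w_i-\sum_{k=1}^{L-i}a_kw_{i+k},\qquad w_i=\sum_{k=0}^{L-i}g_ku_{i+k}\qquad(0\le i\le L).$$
The map $(w_1,\dots,w_L)\mapsto(u_1,\dots,u_L)$ has determinant $1$. So the vectors with $w_0=T$ and all slacks nonnegative form a simplex of volume
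$$Z_L(T)=\frac{T^L}{L!\,g_1\cdots g_L}.$$
Put $Z(T)=\sum_{L\ge0}Z_L(T)$.

LEMMA 2.3. *Let $T\ge2$, and let $L_0$ be the largest integer with $L_0\rho^{-L_0}\le T$. Then $L_0\asymp\log T$ and $\log Z(T)\ll\log^2T$. Moreover, $Z_{L_0-\nu}(T)\ge Z(T)e^{-O(\nu^2)}$ for $1\le\nu\le L_0/2$.*

*Proof.* We have $Z_L/Z_{L-1}=T/(Lg_L)\asymp(L_0/L)\rho^{L-L_0}$. Hence $Z(T)\asymp Z_{L_0}(T)$, and the assertions follow. □

## 3. The upper bound

In this section $\delta$ is small, $t=1-\delta$ and $\Lambda=\log(1/\delta)$. We write $\Gamma$ for any quantity $\exp\{(1+o(1))/(\delta\Lambda)\}$, where $o(1)$ depends only on $\delta$. Define
$$Q(\mathcal F)=\sum_m\frac{A_{\mathcal F}(m)^t}m,\qquad M(\mathcal F)=\sum_{n\in\mathcal F}\frac1{\phi(n)}.$$
Then $Q\le M$, and $Q$ is subadditive over unions. Suppose each element of $\mathcal F$ is a product of coprime elements of $\mathcal F_1$ and $\mathcal F_2$. Since $s\mapsto s^t$ is subadditive,
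$$A_{\mathcal F}(m)^t\le\sum_{m_1m_2=m}A_{\mathcal F_1}(m_1)^tA_{\mathcal F_2}(m_2)^t,\qquad Q(\mathcal F)\le Q(\mathcal F_1)Q(\mathcal F_2).\tag{3.1}$$
For any positive function $f$, Hölder's inequality gives
$$Q(\mathcal F)\le\Big(\sum_{n\in\mathcal F}\frac{f(\phi(n))^{-\delta}}{\phi(n)}\Big)^t\Big(\sum_{m\in\phi(\mathcal F)}\frac{f(m)^t}m\Big)^\delta.\tag{3.2}$$

Write $n=n^\circ n^*$, where $n^*$ is the product of the normal primes that divide $n$ exactly once. The set $\mathcal E$ of possible $n^\circ$ satisfies $M(\mathcal E)\ll1$. Let $\mathcal N(Y)$ be the set of integers whose prime factors all have height at most $Y$.

LEMMA 3.1. *For $Y\ge2$, we have $Q(\mathcal N(Y))\le\Gamma\exp\{O(\log^2Y)\}$.*

*Proof.* By (3.1), we need only consider squarefree products of normal primes, and we may treat ranges of heights separately. Put $S=\delta^{-1}\Lambda^2$ and $B=\delta^{-1}\Lambda^{-5}$.

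For heights up to $S$, use (3.2) with $f$ completely multiplicative, $f(\ell)=1$ for $\ell\le B^3$, and $f(\ell)=B$ otherwise. By (2.2), the second factor is $\exp\{O(\delta BS)\}=\exp\{o(1/(\delta\Lambda))\}$. A normal prime of height $y\ge\delta^{-1/2}$ has $f(p-1)\ge e^{(1-o(1))\Lambda y}$. By (2.1), the logarithm of the first factor is therefore at most
$$O(\delta^{-1/2})+(1+o(1))\sum_{j\ge0}e^{-(1-o(1))\delta\Lambda j}=\frac{1+o(1)}{\delta\Lambda}.$$

Now let $U\ge S$, and let $\mathcal F_r$ be the set of products of $r$ distinct normal primes with heights in $(U,2U]$. Then $M(\mathcal F_r)\le(2U)^r$. Every $m\in\phi(\mathcal F_r)$ has $\Omega(m)\ge rU/2$. So for $r\ge30$, (2.2) applied to $(3/2)^{\Omega(m)}$ gives
$$\sum_{m\in\phi(\mathcal F_r)}\frac1m\ll e^{3U-rU/5}\le e^{-rU/10}.$$
By (3.2) with $f=1$, we get $Q(\mathcal F_r)\ll(2Ue^{-\delta U/10})^r\le2^{-r}$ for these $r$. Thus $\sum_rQ(\mathcal F_r)\ll U^{30}$. Multiplying over $U=2^iS<Y$ proves the lemma. □

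Put $Y^*=\delta^{-2}$. Consider a product of normal primes $q_0>\dots>q_r$ with heights $y_i$. Say that $q_i$ is *crowded* in this product if $y_i>Y^*$ and
$$\sum_{1\le k\le\min(r-i,\ \log^2y_i)}a_ky_{i+k}>y_i+y_i^{3/4}.$$
For an integer $Y\ge Y^*$, let $\mathcal B_Y$ be the set of these products for which $Y-1<y_0\le Y$, $r\le\log^2Y$ and $q_0$ is crowded.

LEMMA 3.2. *For all $X$,*
$$\sum_{m\le X}A_{\mathcal B_Y}(m)^t\ll Xe^{-Y}\exp(-\tfrac13Y^{1/4}).$$
*Also $Q(\mathcal B_Y)\ll\exp(-\frac14Y^{1/4})$.*

*Proof.* Put $J=\log^2Y$. We may assume $X\ge\exp(e^{Y-1})-1$, so that $X/\log X\ll Xe^{-Y}$. Choosing $q_0$ last, we find
$$\#\{n\in\mathcal B_Y:\phi(n)\le X\}\ll Xe^{-Y}\sum_{r\le J}(2Y)^r\ll Xe^{-Y}\exp(2\log^3Y).\tag{3.3}$$

To count the values $m=\phi(n)$, fix $r$ and the integers $Y_k=\lceil y_k\rceil$. There are at most $\exp(2\log^3Y)$ choices. Let $B(s)=\#\{k\ge0:Y_k\ge s\}$. By normality,
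$$\Omega_b(m)=\int_0^bB(s)\,ds+O(JY^{2/3}).$$
Let $f$ be completely multiplicative, with $f(\ell)=1$ for $h(\ell)\le\sqrt Y$ and $f(\ell)=B(h(\ell))$ otherwise. Then
$$\log f(m)=\sum_{k\ge1,\ Y_k>\sqrt Y}\log\Big(1+\frac1k\Big)\Omega(m;\sqrt Y,Y_k)=\int_0^YB\log B+O(Y^{0.7}),$$
while $\sum_\ell f(\ell)/\ell\le\int_0^YB+O(J)$. Since $q_0$ is crowded,
$$\int_0^Y(B\log B-B)=-Y+\sum_{k\ge1}a_kY_k\ge Y^{3/4}-2.$$
Apply Lemma 2.1(i) and sum over the choices of $r$ and the $Y_k$. The number of values $m\le X$ is
$$\ll Xe^{-Y}\exp(-\tfrac12Y^{3/4}).\tag{3.4}$$

By Hölder's inequality, the sum in the lemma is at most (3.3) to the power $t$ times (3.4) to the power $\delta$. As $\delta Y^{3/4}\ge Y^{1/4}$, the first assertion follows. The second follows by partial summation, since $\log m\le(J+1)e^Y$. □

Let $\mathcal K$ consist of $1$ and of the squarefree products of normal primes whose largest prime either is crowded or has height at most $Y^*$. By (3.1) and Lemmas 3.1 and 3.2,
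$$Q(\mathcal K)\le Q(\mathcal N(Y^*))+\sum_{Y\ge Y^*}Q(\mathcal B_Y)Q(\mathcal N(Y))\le\Gamma.\tag{3.5}$$

Call normal primes $q_0>\dots>q_L$ a *chain* if all have height exceeding $Y^*$ and none is crowded in their product. Since $a_1+a_2+a_3>2.5$, a chain satisfies
$$y_{i+3}\le y_i/2.\tag{3.6}$$
Let $\mathcal C$ be the set of products $q_1\cdots q_L$, with $L\ge0$, arising from chains with $y_0\le T+1$.

LEMMA 3.3. *We have $M(\mathcal C)\ll Z(T)$.*

*Proof.* By (3.6), $y_{i+k}\le2^{1-k/3}y_i$ and $y_i\ge2^{(L-i)/3-1}Y^*$. In particular $L\ll\log T$, and the terms with $k>\log^2y_i$ contribute $O(1)$ to $\sum_ka_ky_{i+k}$.

Sort the chains by $L$ and by the unit cube $\prod_{i=1}^L(Y_i-1,Y_i]$, with $Y_i\in\mathbb Z$, that contains $(y_1,\dots,y_L)$. By (2.1), each cube contributes at most $\prod_i(1+O(e^{-Y_i}))\ll1$ to $M(\mathcal C)$. Put $w_0=T+1$. Every point $(w_1,\dots,w_L)$ of such a cube satisfies
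$$\sum_{k=1}^{L-i}a_kw_{i+k}\le w_i+2w_i^{3/4}\le(1+\epsilon_{L-i})w_i\qquad(0\le i<L),$$
where $\epsilon_j=2^{-j/12}$.

Dividing each $w_i$ by $\prod_{j<i}(1+\epsilon_{L-j})$ produces a vector with nonnegative slacks. The number of cubes is therefore at most
$$Z_L(T+1)\prod_{j\ge1}(1+\epsilon_j)^j\ll Z_L(T).$$
Now sum over $L$. □

LEMMA 3.4. *For $x$ exceeding an absolute constant,*
$$\sum_{m\le x}A(m)^t\le\Gamma\,\frac{x}{\log x}Z(T).$$

*Proof.* We divide the $n$ with $\phi(n)\le x$ into classes and use subadditivity. All such $n$ are $\ll xT$. Put $z=x^{1/T^2}$. We discard $n$ if $n\le x/\log x$, if $p^2\mid n$ for some $p>z$, or if the $z$-smooth part of $n$ exceeds $x^{1/10}$. By Lemma 2.1(ii), this removes $O(x/\log x)$ integers. Each remaining $n$ has $P^+(n)>z$, so that $T-2\log T<h(P^+(n))\le T+1$.

Suppose each member of a class is a product of coprime elements of sets $\mathcal U$ and $\mathcal F$. Suppose also that $\sum_{m\le X}A_{\mathcal U}(m)^t\le\kappa X$ for all $X$. By (3.1), the class contributes at most $\kappa xQ(\mathcal F)$. In the first three cases below we take $\mathcal F=\mathcal N(T+1)$, so that $Q(\mathcal F)\le\Gamma\exp\{O(\log^2T)\}$.

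(i) Suppose $T\le2Y^*$. Take for $\mathcal U$ the primes exceeding $z$, with $\kappa\ll T^2/\log x$. The factors involving $T$ are absorbed by $\Gamma$, and the lemma follows. From now on $T>2Y^*$.

(ii) Suppose $n$ has an abnormal prime factor exceeding $z$. Take these primes for $\mathcal U$. Lemma 2.2 gives $\kappa\ll T^2e^{-T^{1/4}}/\log x$, so the contribution is $\ll\Gamma x/\log x$.

For the remaining $n$, every prime factor exceeding $z$ divides $n^*$. Write $n^*=q_0q_1\cdots$ in decreasing order.

(iii) Suppose $q_0$ is crowded in $n^*$. Take for $\mathcal U$ the union of the sets $\mathcal B_Y$ with $Y>T-2\log T$. Lemma 3.2 gives $\kappa\ll T^2e^{-T^{1/4}/4}/\log x$. The contribution is again $\ll\Gamma x/\log x$.

(iv) Suppose $q_0$ is not crowded. As in (3.6), at most three prime factors of $n$ exceed $z$, and so $q_0>x^{1/4}$. Cut $n^*$ just before the first prime that is crowded or has height at most $Y^*$, if there is one. This expresses $n$ as a coprime product of $q_0$ and elements of $\mathcal C$, $\mathcal K$ and $\mathcal E$. Take for $\mathcal U$ the primes exceeding $x^{1/4}$. The contribution is
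$$\ll\frac x{\log x}M(\mathcal C)Q(\mathcal K)M(\mathcal E),$$
and Lemma 3.3 and (3.5) complete the proof. □

## 4. The lower bound, Part I: small totients

Here $N\to\infty$, and $H$ is given by (1.2).

LEMMA 4.1. *There is a set $\mathcal M$ of integers with*
$$\sum_{d\in\mathcal M}\frac1d\ge\frac{e^{(2-o(1))H}}N,$$
*such that each $d\in\mathcal M$ has $\Omega(d)\le3H^2$ and has at least $N$ preimages in $\mathcal N(H^{1.1})$.*

*Proof.* Let $\mathcal P$ be the set of normal primes with heights in $(H^{0.8},H^{1.1}]$, and $\mathcal P'$ the set with heights in $(\frac12H^{0.8},H^{0.8}]$. On each set, take the probability measure proportional to $e^{-h(p)/H}/(p-1)$. By (2.4), the normalizing sums are $\sigma\sim H$ and $\sigma'\sim\frac12H^{0.8}$.

Put $I=\lfloor2H\rfloor$ and $J=\lfloor H^{1/2}\rfloor$. Choose $p_1,\dots,p_I\in\mathcal P$ and $p'_1,\dots,p'_J\in\mathcal P'$ independently at random. Call an event *likely* if its probability is $1-o(1)$. It is likely that all these primes are distinct, and we work within that event.

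For $0\le k\le I$ and $0\le j\le J$, let $\mathcal F_{k,j}$ be the set of products of $k$ distinct primes of $\mathcal P$ and $j$ distinct primes of $\mathcal P'$. Write $A_{k,j}=A_{\mathcal F_{k,j}}$, and put
$$n_{k,j}=p_1\cdots p_kp'_1\cdots p'_j,\qquad m_{k,j}=\phi(n_{k,j}),\qquad X_{k,j}=A_{k,j}(m_{k,j}).$$
The variables $h(p_i)/H$ have mean $1+o(1)$ and bounded variance. By Kolmogorov's inequality and normality, it is likely that
$$\Omega(m_{k,j})=kH+o(H^2)\qquad\text{for all }k,j.\tag{4.1}$$

For $n\in\mathcal F_{k,j}$, normality gives $\sum_{p\mid n}h(p)=\Omega(\phi(n))+O(H^{7/4})$. Also $j!\,\sigma'^{-j}=e^{O(H^{3/4})}$. Hence
$$\mathbb P(n_{k,j}=n)=\psi_k(\phi(n))\,e^{O(H^{3/4})},\qquad\text{where}\quad\psi_k(m)=\frac{k!\,e^{-\Omega(m)/H}}{\sigma^km}.\tag{4.2}$$
If $k=\kappa H\ge H/2$ and $\Omega(m)=kH+o(H^2)$, Stirling's formula gives
$$\psi_k(m)=m^{-1}\exp\{-\kappa(2-\log\kappa)H+o(H)\}.\tag{4.3}$$

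We claim that the following three events are likely.

(a) *$X_{I,0}\ge N$.* Lemma 3.1 with $\delta=1/(H\log H)$ gives
$$\sum_{A_{I,0}(m)<N}\frac{A_{I,0}(m)}m\le N^\delta Q(\mathcal N(H^{1.1}))\le e^{(2+o(1))H}.$$
Since $2(2-\log2)>2.6$, the claim follows from (4.1)–(4.3).

(b) *$X_{0,J}\ge\exp(H^{1.2})$.* Each $m\in\phi(\mathcal F_{0,J})$ lies in $\mathcal N(H^{0.8})$ and has $\Omega(m)\ge JH^{0.8}/3$. By (2.2) applied to $(3/2)^{\Omega(m)}$, the sum of $1/m$ over these values is at most $\exp(-H^{1.3}/10)$. By (4.2), the probability of failure is at most $\exp\{H^{1.2}+O(H^{3/4})-H^{1.3}/10\}$.

(c) *For all $k$ and $j$ in range,*
$$X_{k,j+1}\le\exp(H^{0.9})X_{k,j},\qquad X_{k+1,0}\le\exp(H^{1.2})X_{k,0}.$$
For the first inequality, let $m\in\phi(\mathcal F_{k,j+1})$. Then $\Omega(m)\le H^3$, while $\Omega(p-1)\le2H^{0.8}$ for $p\in\mathcal P'$. So at most $\exp(H^{0.85})$ primes $p\in\mathcal P'$ have $(p-1)\mid m$. Consider the pairs $(n,p)\in\mathcal F_{k,j}\times\mathcal P'$ with $p\nmid n$ and
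$$\phi(n)(p-1)=m,\qquad A_{k,j}(\phi(n))<\exp(-H^{0.9})A_{k,j+1}(m).$$
Since $p$ determines $\phi(n)$, there are at most $\exp(H^{0.85}-H^{0.9})A_{k,j+1}(m)$ such pairs. Each occurs as $(n_{k,j},p'_{j+1})$ with probability at most $\psi_k(m)e^{O(H^{3/4})}$. Moreover, (4.2) shows that
$$\sum_mA_{k,j+1}(m)\psi_k(m)\le e^{O(H^{3/4})}.$$
So the probability of failure is at most $\exp(-\frac12H^{0.9})$ for each $(k,j)$. The second inequality is proved in the same way, with at most $\exp(H^{1.15})$ primes $p\in\mathcal P$ in place of $\exp(H^{0.85})$.

Suppose now that (4.1), (a), (b) and (c) all hold. Since $X_{0,0}=1$, there is a least $k$ with $X_{k+1,0}\ge N$. Counting ordered factorizations gives
$$N\le X_{k+1,0}\le(k+1)^{\Omega(m_{k+1,0})},$$
so $k\ge(1-o(1))H$ by (1.2) and (4.1). By (c), we have $N\exp(-H^{1.2})\le X_{k,0}<N$. As $\mathcal P$ and $\mathcal P'$ are disjoint, (b) gives $X_{k,J}\ge X_{k,0}X_{0,J}\ge N$. Using (c) again, we find $j$ with
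$$N\le X_{k,j}\le N\exp(H^{0.9}).$$

Some fixed pair $(k,j)$ arises in this way with probability $\gg H^{-3/2}$. Let $\mathcal M$ be the set of corresponding values $m_{k,j}$. Since $\kappa(2-\log\kappa)\ge2$ on $[1,2]$, (4.2) and (4.3) give
$$H^{-3/2}\ll Ne^{O(H^{0.9})}\sum_{d\in\mathcal M}\psi_k(d)\le Ne^{-(2-o(1))H}\sum_{d\in\mathcal M}\frac1d.$$
The other assertions follow from (4.1) and the construction. □

## 5. The lower bound, Part II: adding large primes

Let $K_0$ be a sufficiently large absolute constant, and let $K\ge K_0$. Let $\mathcal D$ be the set of $d\in\mathcal N(K)$ with $\Omega(d)\le K$.

Fix $d\in\mathcal D$. Say that a tuple of normal primes $q_0>\dots>q_L$ *collides* if
$$d\,\phi(q_0\cdots q_L)=d'\phi(q'_0\cdots q'_L)\tag{5.1}$$
for some $d'\in\mathcal D$ and some normal primes $q'_0>\dots>q'_L$ of height exceeding $K$, with $q'_0\ne q_0$. The next lemma is a variant of [11, §3] and [5, Lemma 5.1], arranged to be uniform in $d$ and $d'$.

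LEMMA 5.1. *Let $Y_0\ge3K$, $Y_{i+1}\le0.9Y_i$ and $Y_L\ge K+1$. The number of colliding tuples with $Y_i-1<h(q_i)\le Y_i$ for all $i$ and $\phi(q_0\cdots q_L)\le X$ is at most*
$$X\exp\Big\{-2Y_0+\sum_{k=1}^La_kY_k+O\big((L+1)^2(K+Y_0^{0.8})\big)\Big\}.$$

*Proof.* Put $Y=Y_0$, $\Delta=Y^{0.7}$ and $S=K+Y^{0.8}$. Note that $L\ll\log Y$. Let $m$ be the common value in (5.1), and let $y_i,y_i'$ be the heights of $q_i,q'_i$.

*Step 1: matching the heights.* Since $P^+(q_0'-1)\le P^+(m)\le q_0$, (2.3) gives $y'_0\le2Y$. For $K\le a<b$, normality gives
$$\Omega(m;a,b)=\int_a^b\#\{i:y_i\ge s\}\,ds+O((L+1)Y^{2/3}),$$
and the same holds with $y'_i$ in place of $y_i$. If $|y_i-y'_i|>\Delta$, then on some interval of length $\Delta$ one integrand is at most $i$ and the other is at least $i+1$. This is impossible, so $|y_i-y_i'|\le\Delta$ for all $i$.

Let $j$ be the last index with $Y_j>S$. Put $S'=\max(K,Y_{j+1}+\Delta)$, with $Y_{L+1}=0$, so that $\Delta\le S'\le2S$. For $i\le j$, (2.3) shows that the primes
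$$\ell_i=P^+(q_i-1),\qquad\ell'_i=P^+(q'_i-1)$$
have heights in $[Y_i-2\Delta,Y_i+\Delta]$. These intervals are disjoint and lie above $S'$.

*Step 2: cancelling.* Fix the set of $i\le j$ with $q_i=q_i'$. Fix $q_i$ for these $i$ and for all $i>j$. This replaces $X$ by $X/v$, where $v=\prod(q_i-1)$ over the fixed primes. The sum of $1/v$ over all choices is $e^{O(L)}$.

Cancel the equal primes, and relabel the remaining indices $i\le j$ as $0,\dots,r$. Relabelling keeps $Y_0$ and does not increase any $Y_k$. It therefore suffices to prove the stated bound, with $\sum_{k\le r}a_kY_k$ in the exponent, for the solutions of
$$D\prod_{i=0}^r(q_i-1)=D'\prod_{i=0}^r(q'_i-1),\qquad q_i\ne q_i',\qquad\prod_{i=0}^r(q_i-1)\le X.$$
Here $D$ is fixed, $D$ and $D'$ lie in $\mathcal N(S')$, and $\Omega(D)\ll(L+1)S$.

*Step 3: sieving.* Let $\mathcal L$ be the set of the primes $\ell_i,\ell'_i$ with $i\le r$. Both $\ell_0$ and $\ell_0'$ are the largest prime factor of the product, so they are equal. For each $\ell\in\mathcal L$, remove one factor $\ell$ from some $q_i-1$ and one from some $q'_i-1$. In doing so, always take $\ell_i$ from $q_i-1$ and $\ell_i'$ from $q_i'-1$. Call the remaining cofactors $b_i$ and $b_i'$. Then
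$$Db=D'b_0'\cdots b_r',\qquad\text{where }b=b_0\cdots b_r.$$
Fix the places from which the primes were removed, and the order relation between each $\ell_i$ and $\ell_i'$. There are $e^{O((r+1)^2)}$ choices. Also fix all the $b_i$ and $b'_i$.

Sum over the primes of $\mathcal L$, with larger primes in the inner sums. When $\ell_i$ is summed, $q_i=c\ell_i+1$, where $c$ depends only on $b_i$ and on smaller primes of $\mathcal L$. The same is true of $\ell'_i$ and $q'_i$. If $\ell_i=\ell_i'$, the two linear forms are distinct because $q_i\ne q_i'$.

By Lemma 2.1(iii), the number of choices of $\ell_0$ is at most
$$e^{-3Y+O(\Delta)}\frac{X}{b\prod_{\ell\in\mathcal L\setminus\{\ell_0\}}\ell}.$$
By the same lemma and partial summation, for each $i\ge1$ the sum of reciprocals over the one or two primes $\ell_i,\ell'_i$ contributes at most $e^{-2Y_i+O(\Delta)}$. The number of choices for $\mathcal L$ is thus at most
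$$\frac Xb\exp\Big\{-3Y-2\sum_{i=1}^rY_i+O((r+1)\Delta)\Big\}.\tag{5.2}$$

*Step 4: the cofactors.* Put $I_k=(Y_{k+1}+\Delta,Y_k+\Delta]$ for $k<r$, and $I_r=(S',Y_r+\Delta]$. Let $\beta$ be the part of $b$ composed of primes with height in $I_k$. These primes can divide $b_i$ or $b_i'$ only when $i\le k$. By normality, $\Omega(\beta)\le(k+1)(|I_k|+2Y^{2/3})$.

There are at most $(k+1)^{2\Omega(\beta)}$ ways to distribute $\beta$ on the two sides. Bound one factor $(k+1)^{\Omega(\beta)}$ by the inequality just given, and apply (2.2) to the other. This yields
$$\sum_\beta\frac{(k+1)^{2\Omega(\beta)}}\beta\le\exp\big\{(k+1)(1+\log(k+1))|I_k|+O((k+1)^2Y^{2/3})\big\}.$$

If instead $\beta$ is the part of $b$ with heights at most $S'$, then $\Omega(D\beta)\ll(L+1)S$. We may distribute $\beta$ among the $b_i$, and $D\beta$ among $D'$ and the $b_i'$, in $\exp\{O((L+1)^2S)\}$ ways. Also $\sum1/\beta\ll e^{S'}$.

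Finally, summation by parts gives
$$\sum_{k=0}^r(k+1)(1+\log(k+1))|I_k|\le Y+\sum_{k=1}^r(a_k+2)Y_k.$$
Combining these estimates with (5.2) proves the lemma. □

LEMMA 5.2. *Let $K_0\le K\le T/K_0$. For some $L\ge0$ there are at least $Z(T)\exp\{-O(\log^2K)\}$ vectors $(Y_0,\dots,Y_L)$, with $Y_0=T$ and $Y_1,\dots,Y_L$ integers, such that either $L=0$ or*
$$Y_L\ge K^2,\qquad Y_{i+1}\le0.9Y_i,\qquad Y_i-\sum_{k=1}^{L-i}a_kY_{i+k}\ge Y_i^{0.9}\quad\text{for all }i.$$

*Proof.* Put $\nu=\lceil4\log K\rceil$. If $L_0<2\nu$, take $L=0$ and use Lemma 2.3. Otherwise take $L=L_0-\nu$, so that $L\ge\nu$ and $Z_L(T)\ge Z(T)\exp\{-O(\log^2K)\}$.

Let $W$ be a large absolute constant, chosen before $K_0$. Let $\xi_0,\dots,\xi_L$ be independent exponential variables of mean $1$. Put $s_i=\xi_i+\dots+\xi_L$, $s_{L+1}=0$ and $\theta_i=T\rho^i/L$. Define
$$u_i=\frac{T(1-W/L)\,\xi_i}{g_is_0},\qquad w_i=W\theta_i+\sum_{k=0}^{L-i}g_ku_{i+k}.$$
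Then $w_0=T$, and $(w_1,\dots,w_L)$ is uniformly distributed on a simplex of volume $(1-W/L)^LZ_L(T)\gg Z_L(T)$. The $i$th slack of $w$ is at least $u_i$, because $\sum a_k\rho^k=1$. Since the $a_k$ increase and $1/\rho>1+a_1$, we also have
$$w_i\ge(1+a_1)w_{i+1}-u_{i+1}.\tag{5.3}$$

If $L/2\le s_0\le2L$, then $u_i\asymp\theta_i\xi_i$ and $w_i\asymp\theta_i(W+s_i)$, with constants independent of $W$. So for a small absolute $c>0$, the condition $\xi_i\le c(W+s_{i+1})$ implies $u_i\le w_i/6$. This condition fails with probability $e^{-cW}(1+c)^{-(L-i)}$. Each of the conditions
$$\xi_i\ge\tfrac1{20}(L-i+1)^{-2},\qquad s_i\le20(L-i+1)^3$$
fails with probability at most $\frac1{20}(L-i+1)^{-2}$. Hence, with probability at least $1/2$, we have $L/2\le s_0\le2L$ and all three conditions hold for every $i$.

On this event, (5.3) gives $w_i\ge1.2w_{i+1}$. Also $w_i\gg\theta_i\ge\rho^{-\nu-(L-i)}$, so that $w_L\ge K^2$ and $L-i+1\ll\log w_i$. Therefore
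$$u_i\gg\frac{w_i}{(L-i+1)^5}\gg\frac{w_i}{\log^5w_i}.$$
Take $Y_i=\lceil w_i\rceil$ for $i\ge1$. This changes the $i$th slack by $O(\log^2w_i)$, so the required inequalities hold. The number of vectors obtained is at least half the volume of the simplex. □

LEMMA 5.3. *Let $K_0\le K\le T/K_0$ and $\mathcal M\subseteq\mathcal D$. Consider the integers $d\phi(c)\le x$, where $d\in\mathcal M$ and every prime factor of $c$ has height exceeding $K$. The number of distinct such integers is at least*
$$\frac x{\log x}Z(T)\exp\{-O(\log^2K)\}\sum_{d\in\mathcal M}\frac1d.$$

*Proof.* Fix $d\in\mathcal M$ and a vector from Lemma 5.2, with slacks $u_i$. Consider the products $c=q_0\cdots q_L$ of normal primes with $Y_i-1<h(q_i)\le Y_i$ and $d\phi(c)\le x$. We always have $d\phi(q_1\cdots q_L)\le x^{1/4}$. Choosing $q_0$ last, and using Lemma 2.2 and (2.4), we see that there are $\asymp x/(d\log x)$ such $c$.

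Call $c$ *spoiled* if $d\phi(c)=d'\phi(c')$, where $d'\in\mathcal D$ and $c'\ne c$ is a product of $L+1$ distinct normal primes of height exceeding $K$. If $i$ is the first index at which $c$ and $c'$ differ, then $(q_i,\dots,q_L)$ collides. The number of spoiled $c$ with a given $i$ is
$$\ll\frac x{d\log x}\exp\big\{-u_i+O\big((L-i+1)^2(K+Y_i^{0.8})\big)\big\}.\tag{5.4}$$
For $i=0$ this is Lemma 5.1 with $X=x/d$. For $i\ge1$, Lemma 5.1 and partial summation bound the sum of $1/\phi(q_i\cdots q_L)$ over colliding tuples by the exponential in (5.4). We then sum over $q_1,\dots,q_{i-1}$, and finally over $q_0$.

If $L=0$, then $u_0=T\ge K_0K$, and the exponential in (5.4) is at most $e^{-T/2}$. If $L\ge1$, then $K\le Y_i^{1/2}$ and $L-i\ll\log Y_i$, so it is at most $\exp(-\frac12Y_i^{0.9})$. For large $K_0$, therefore, at least half of the $c$ are unspoiled.

Distinct vectors give distinct $c$, and distinct unspoiled pairs $(d,c)$ give distinct values $d\phi(c)$. Summing over the vectors and over $d$ proves the lemma. □

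## 6. Proofs of the theorems

Apply Lemma 3.4 with a fixed $\delta$, and Lemma 5.3 with $\mathcal M=\{1\}$ and $K=K_0$. For large $x$ we obtain
$$V(x)\asymp\frac x{\log x}Z(T),\tag{6.1}$$
which recovers Ford's determination of the order of $V(x)$ [5, Th. 1]. The upper bound in Theorem 3 follows from Lemma 3.4 and (6.1), the case of bounded $x$ being trivial.

*Proof of Theorem 1.* Take $\delta=1/(H\log H)$. By (1.2) and the upper bound in Theorem 3,
$$R(x,N)\le N^{\delta-1}\sum_{m\le x}A(m)^{1-\delta}\le\frac{V(x)}Ne^{(2+o(1))H}.$$

For the lower bound, take $\mathcal M$ from Lemma 4.1 and put $K=3H^2$. Since $\log N\le T$, we have $K\le T/K_0$ for large $N$, so Lemma 5.3 applies. Each $d\in\mathcal M$ has at least $N$ preimages in $\mathcal N(K)$, and these are coprime to $c$. Hence $A(d\phi(c))\ge N$. By Lemma 5.3 and (6.1),
$$R(x,N)\ge\frac{V(x)}Ne^{(2-o(1))H}.$$
Finally, $2H=\sqrt{8\log N/\log\log N}$. □

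*Completion of the proof of Theorem 3.* Given $\delta$, choose $N$ with $H\sim1/(\delta\log(1/\delta))$. Then $\delta\log N\sim H$. For $x\ge e^N$, Theorem 1 gives
$$\sum_{m\le x}A(m)^{1-\delta}\ge N^{1-\delta}R(x,N)\ge V(x)e^{(1-o(1))H}.\qquad\square$$

*Proof of Theorem 2.* By Theorem 1, only the lower bound for $\log x<N\le x^{1-\varepsilon}$ remains. We use the main result of [12] on shifted primes: for fixed $0<\eta<1/4$ and $y\to\infty$, at least $y^{1-o(1)}$ primes $p\in(2y,5y]$ satisfy $P^+(p-1)\le y^\eta$. The deduction follows Erdős [3] and Pomerance [14].

Fix $0<\eta<\varepsilon/10$, and put
$$y=(\log N)^{1/(2\eta)},\qquad r=\lceil(1+3\eta)\log N/\log y\rceil\le y^{2\eta}.$$
The number of products of $r$ distinct primes of the above kind is at least
$$y^{(1-2\eta-o(1))r}\ge N^{1+\eta-6\eta^2-o(1)}.$$
Their totients are at most $(5y)^r\le N^{1+4\eta}$ and have no prime factor above $\sqrt{\log N}$. So there are only $N^{o(1)}$ such totients, and one of them, say $d$, has at least $N$ preimages composed of primes up to $5y$.

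Then $A(d(p-1))\ge N$ whenever $5y<p\le x/d$. Since $x/d\ge x^{\varepsilon/2}$, we obtain
$$R(x,N)\gg\frac{x}{N^{1+4\eta}\log x}.$$
As $\log N>T$, Lemma 2.3 and (6.1) give $V(x)=N^{o(1)}x/\log x$. Since $\eta$ may be taken arbitrarily small, the theorem follows. □
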